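\documentclass[a4paper,oneside,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,parskip,enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Qu}{\operatorname{Quot}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{On the Wedderburn components of Iwasawa algebras\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
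\maketitle

\begin{abstract}
Let $l$ be an odd prime, $G$ a compact $l$-adic Lie group with largest finite normal subgroup $H$, and $\QQ G$ the total ring of fractions of its Iwasawa algebra. For $G/H\cong\Z_l^d$, with $H$ and $d$ arbitrary, we determine the centre, matrix size, Schur index and exponent of every Wedderburn component of $\QQ G$. The skew fields are tensor products of $\lceil d/2\rceil$ cyclic algebras. Over $\Q_l$, they are cyclic exactly when index and exponent agree. For arbitrary $G$, we compute the centres and their cohomological dimension. We obtain the matrix sizes whenever $G/H$ has no element of order $l$, and we show that noncrossed products occur in general.
\end{abstract}

\section{Introduction}

Throughout, $l$ is an odd prime, $F/\Q_l$ is a finite extension with ring of integers $\oo_F$, and $G$ is a compact $l$-adic Lie group with largest finite normal subgroup $H$. We write $\Lambda G=\oo_F[[G]]$ for the Iwasawa algebra and $\QQ G$ for its classical ring of fractions. The ring $\QQ G$ is semisimple, so it is a product of matrix rings $A=D_{n\times n}$ over skew fields. We want to describe these in terms of $G$.

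The question comes from equivariant Iwasawa theory, where $G/H\cong\Z_l$; see Ritter and Weiss \cite{RW}. If such a group is pro-$l$ and $F=\Q_l$, Lau \cite[Theorem 1]{La} computed $n$ and the Schur index $s_D$ and proved that $D$ is cyclic. She also showed that its centre has cohomological dimension $3$. For arbitrary $H$, still in dimension one, Nickel \cite{Ni} described the centres, and Forr\'as \cite{Fo1} found $n$ and $D$ under a total ramification hypothesis.

In Section 2, we treat all groups with $G/H\cong\Z_l^d$, split or not. To an irreducible character $\eta$ of $H$, with Schur index $s_\eta$ over $F$, we attach two open subgroups $\Gamma_Z\subseteq\Gamma_I$ of $G/H$. The larger one consists of the elements which move $\eta$ in the same way as some element of the inertia group of $F$. The smaller one is the radical of the commutator pairing that obstructs the extension of $\eta$ to its stabiliser. Let $n_1\geq n_2\geq\dots\geq n_d$ be the invariant factors of $\Gamma_I/\Gamma_Z$. Our main result, Theorem \ref{main}, says that the skew field belonging to $\eta$ is
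$$D\cong D_0\otimes C_1\otimes C_3\otimes C_5\otimes\cdots,$$
where $D_0$ is a skew field of index $s_\eta$ over a local field and $C_i$ is cyclic of degree $n_i$. Its Schur index is $s_\eta n_1n_3n_5\cdots$ and its exponent is $s_\eta n_1$. For $F=\Q_l$, it is cyclic if and only if $n_3=1$. Hence Lau's cyclicity theorem holds for all $H$ when $d\leq2$, and it fails for every $d\geq3$, already for pro-$l$ groups.

Two recent preprints address parts of this problem, and our answer differs from theirs. In \cite[Theorem 1.1]{Fo2}, the index formula of \cite{Fo1} is asserted without the ramification hypothesis. We find that only the ramification index contributes. In \cite{Fo3}, the skew fields for $H\rtimes\Z_l^d$ are described by skew power series in commuting variables. This rests on the assertion \cite[\S2.2.2]{Fo3} that irreducible characters of $G$ are multiplicity free on $H$. At the end of Section 2 we give counterexamples to both assertions which can be checked by hand.

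In Section 3, the group $G$ is arbitrary. We determine the centre of $\QQ G$. For torsion-free groups with split semisimple Lie algebra this was done by Ardakov \cite{Ar1}, in answer to a question of Venjakob \cite[Question 6.4]{Ve2}. We deduce a parametrisation of the simple components and the cohomological dimension of their centres. We compute $n$ whenever $G/H$ has no element of order $l$, which includes all groups of dimension less than $l-1$. Finally, we exhibit a virtually abelian pro-$l$ group for which $D$ is not even a crossed product. So the hypothesis of Theorem \ref{main} cannot be dropped.

Two points are not settled here. We give no formula for $n$ when $G/H$ has elements of order $l$. Also, we prove that $n_3=1$ is necessary for cyclicity only when $F$ is abelian over $\Q_l$.

\section{The structure of $\QQ G$}

Choose an open normal uniform subgroup $N$ of $G$. Then $\Lambda N$ is a noetherian local domain of finite global dimension, $\QQ N$ is a skew field, and
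$$\QQ G=\bigoplus_{g\in G/N}(\QQ N)g;$$
see \cite{AB} for these facts. Since $N$ is torsion-free, it meets $H$ trivially and therefore centralises $H$. We also regard $N$ as a subgroup of $\Gamma=G/H$. For a finite extension $K/F$, put $\QQ^KG=K\otimes_F\QQ G$. Let $\nu$ be the valuation of $\Q_l^c$ with $\nu(l)=1$. A bar denotes a residue field. We use the following theorem of Witt; see \cite[Chapter 4]{Ya}.

\begin{itemize}
\item[(W)] The Schur indices in the group algebra of a finite group over a finite extension of $\Q_l$ divide $l-1$.
\end{itemize}

Let $\eta$ be an irreducible $\Q_l^c$-character of $H$, and let
$$B=F[H]\varepsilon(\eta)\cong(D_\eta)_{n_\eta\times n_\eta},\qquad\eta(1)=n_\eta s_\eta,$$
be the corresponding component of $F[H]$. We identify its centre with $E=F(\eta)$ by means of $\eta$. Let $G_1$ be the stabiliser of $B$ in $G$, and put $v=[G:G_1]$. The group $\Gamma_1=G_1/H$ acts on $E$, with kernel $\Gamma_\eta=St(\eta)/H$. Let $L$ be the fixed field, and let $\Gamma_I\subseteq\Gamma_1$ be the preimage of the inertia group of $E/L$. Thus
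$$e=[\Gamma_I:\Gamma_\eta]\quad\mbox{and}\quad f=[\Gamma_1:\Gamma_I]$$
are the ramification index and the residue degree of $E/L$. The sum $\varepsilon$ of the $G$-conjugates of $\varepsilon(\eta)$ is a central idempotent of $\QQ G$. These conjugates are orthogonal, so
\begin{equation}\label{cliff}
A:=\QQ G\varepsilon\cong\bigl(\QQ G_1\varepsilon(\eta)\bigr)_{v\times v}.
\end{equation}

\subsection{The matrix size}

In this subsection $\Gamma$ is torsion-free, and hence pro-$l$. It need not be abelian.

The degree $[E:L]$ is a power of $l$, and $s_\eta$ is prime to $l$ by (W). By the theory of Hasse invariants, there is a skew field $D_0$ with centre $L$ and index $s_\eta$ such that $D_\eta\cong D_0\otimes_LE$. Fix an identification $B=B_0\otimes_LE$ with $B_0=(D_0)_{n_\eta\times n_\eta}$. As $L$ is central in $\QQ G_1\varepsilon(\eta)$, we get
\begin{equation}\label{split}
\QQ G_1\varepsilon(\eta)=B_0\otimes_LA_1,
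\end{equation}
where $A_1$ is the centraliser of $B_0$.

Let $g\in G_1$ have image $\gamma\in\Gamma_1$. By Skolem--Noether, there is a $b\in B^\times$ such that $u_\gamma=b^{-1}g$ acts on $B$ as $1\otimes\gamma$. Then $A_1\cap Bg=Eu_\gamma$. We call the non-zero elements of this line \emph{homogeneous of degree} $\gamma$. The homogeneous elements form a group $\MM$, which is an extension of $\Gamma_1$ by $E^\times$ and contains $N$ as a normal subgroup. We have
$$A_1=\bigoplus_{\gamma\in\Gamma_1/N}(\QQ^EN)u_\gamma .$$
The value group of $E$ is central and of finite index in $\MM/N\oo_E^\times$. Hence $\nu$ extends uniquely to a homomorphism $\nu:\MM\to\Q$ which vanishes on $N$.

\begin{lemma}\label{units}
We have $\nu(\MM)=\nu(E^\times)$.
\end{lemma}

\textbf{Proof:} Let $u=b^{-1}g$ have degree $\gamma$. As $\Gamma$ is pro-$l$, we may choose $g$ in its coset such that $g^q\in N$ for some power $q$ of $l$. Then $u^q=cg^q$ with $c\in E^\times$. Since $u$ commutes with $g^q$, the element $c$ lies in the fixed field $K$ of $\gamma$. We must show that $\nu(c)\in q\,\nu(E^\times)$.

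Let $K_q=K(\xi)$ be unramified of degree $q$ over $K$, where $\xi$ is a root of unity. Choose a generator $\varphi$ of $G(K_q/K)$ which agrees with $\gamma$ on $E\cap K_q$. Consider
$$S=\bigoplus_{i=0}^{q-1}(B\otimes_KK_q)t^i,\qquad t^q=1,$$
where $t$ acts as $g$ on $B$ and as $\varphi$ on $K_q$. This algebra is spanned over $K$ by the finite group generated by $H\varepsilon(\eta)$, $\xi$ and $t$. By (W), its Schur indices are prime to $l$.

The element $b^{-1}t$ centralises $B_0$, acts on $E\otimes_KK_q$ as $\gamma\otimes\varphi$, and has $q$-th power $c$. Let $K'$ be the algebra of fixed points of $\gamma\otimes\varphi$. Galois descent gives $E\otimes_KK_q=K'\otimes_KK_q$, and therefore
$$S\cong B_0\otimes_LK'\otimes_K(K_q/K,\varphi,c).$$
By the choice of $\varphi$, the factor $EK_q$ of $E\otimes_KK_q$ is stable under $\gamma\otimes\varphi$. So $K'$ has a factor which is a field of degree $e_0=[EK_q:K_q]$ over $K$. As $[E:K]$ divides $q$, the number $e_0$ is the ramification index of $E/K$. This field must split $(K_q/K,\varphi,c)$, because the indices of $S$ and $B_0$ are prime to $l$. In terms of Hasse invariants this says $e_0\nu(c)\in q\,\nu(K^\times)$, as required.\hfill$\Box$

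From now on we choose $u_\gamma$ with $\nu(u_\gamma)=0$. Then
$$R=\bigoplus_{\gamma\in\Gamma_1/N}\oo_E[[N]]u_\gamma$$
is a subring of $A_1$, and $\pi R=R\pi$ for a prime element $\pi$ of $E$. Modulo $\pi$, the factor set of the $u_\gamma$ can be made trivial, because $\Gamma_1/N$ and $\overline E^\times$ have coprime orders. So $R/\pi R$ is the completed skew group ring of $\Gamma_1$ over $\overline E$.

\begin{proposition}\label{size}
Let $G/H$ be torsion-free. Then $A_1\cong(D_1)_{f\times f}$ with a skew field $D_1$, the algebra $D=D_0\otimes_LD_1$ is a skew field, and
$$A\cong D_{n\times n},\qquad n=vfn_\eta .$$
\end{proposition}

\textbf{Proof:} The ring $R$ is complete with respect to its radical. The quotient by the radical is the skew group ring of $G(\overline E/\overline L)$ over $\overline E$, which is $\overline L_{f\times f}$. Lifting matrix units, we get $A_1\cong(D_1)_{f\times f}$ for some ring $D_1$. By (\ref{cliff}) and (\ref{split}), it remains to show that $D_0\otimes_LA_1$ has length at most $f$ as a left module over itself.

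Let $E_0$ be the inertia field of $E/L$. The group $\Gamma_1$ permutes the $f$ factors of $E_0\otimes_LE_0$ transitively, with stabiliser $\Gamma_I$. Hence $E_0\otimes_LD_0\otimes_LA_1\cong A'_{f\times f}$, where
$$A'=\QQ N\otimes_{\Lambda N}R',\qquad R'=\bigoplus_{\gamma\in\Gamma_I/N}\oo_{D_\eta}[[N]]u_\gamma,$$
and $\oo_{D_\eta}$ is the maximal order of $D_\eta$. It suffices to prove that $A'$ is a skew field. We use the homological argument familiar from Iwasawa algebras of torsion-free groups; compare \cite[\S4.3]{AB}.

The residue field $\overline{D_\eta}$ has degree $s_\eta$ over $\overline E$. This is prime to $l$, so $\Gamma_I$ acts trivially on $\overline{D_\eta}$. A prime element $\Pi$ of $D_\eta$ is a regular normal element in the radical of $R'$, and $R'/\Pi R'\cong\overline{D_\eta}[[\Gamma_I]]$. The last ring is local, and it has finite global dimension since $\Gamma_I$ is torsion-free \cite[\S5.1]{AB}. By \cite[7.3.7]{MR}, the noetherian local ring $R'$ has finite global dimension too. If $\mathfrak a$ is a left ideal of $A'$, then $\mathfrak a\cap R'$ therefore has a finite free resolution over $R'$. So $\dim_{\QQ N}\mathfrak a$ is a multiple of $\dim_{\QQ N}A'$, which forces $\mathfrak a=0$ or $\mathfrak a=A'$.\hfill$\Box$

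\subsection{The skew field}

Now let $\Gamma\cong\Z_l^d$, written additively. Then $N$ is central, since $[G,N]\subseteq H\cap N=1$. For $\gamma,\gamma'\in\Gamma_\eta$, put
$$\omega(\gamma,\gamma')=u_\gamma u_{\gamma'}u_\gamma^{-1}u_{\gamma'}^{-1}\in E^\times .$$
This is an alternating pairing on $\Gamma_\eta/N$, so its values are roots of unity of $l$-power order. They lie in $L$, because conjugation by an element of $\MM$ only multiplies $u_\gamma$ and $u_{\gamma'}$ by elements of $E^\times$. Let $\Gamma_Z\subseteq\Gamma_\eta$ be the radical of $\omega$.

The pairing does not depend on $F$. Indeed, let $\rho$ be a representation with character $\eta$. For $g\in St(\eta)$, choose a matrix $P_g$ with $P_g\rho(h)P_g^{-1}=\rho(ghg^{-1})$ for all $h\in H$. Then
\begin{equation}\label{omega}
\rho([g,g'])=\omega(gH,g'H)\,[P_g,P_{g'}].
\end{equation}

\begin{proposition}\label{centre}
There is a continuous homomorphism $\Gamma_Z\to R^\times$, $\gamma\mapsto z_\gamma$, such that $z_\gamma$ is central and homogeneous of degree $\gamma$. It induces an isomorphism
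$$Z:=Z(A)\cong\QQ^L\Gamma_Z\cong\Qu(\oo_L[[T_1,\dots,T_d]]).$$
The degree of $D_1$ is $e\,[\Gamma_\eta:\Gamma_Z]^{1/2}$.
\end{proposition}

\textbf{Proof:} Let $\gamma\in\Gamma_Z$. Conjugation by $\MM$ defines a semilinear action of $G(E/L)$ on the line $Eu_\gamma$. By Hilbert 90, this line contains a central element $z=b^{-1}g\neq0$. As in Lemma \ref{units}, write $z^q=cg^q$ with $g^q\in N$. Here $c\in L^\times$.

We claim that $\nu(z)\in\nu(L^\times)$. The image of $z$ in $F[G_1/N]$ is central. In an irreducible representation above $\eta$, it acts by a scalar $y$ with $y^q=c$. This scalar lies in the field $L^{\rm cyc}$ generated over $L$ by all roots of unity. The Galois group of $L^{\rm cyc}$ over the maximal unramified extension $L^{\rm nr}$ is open in $\Z_l^\times$, so it has a topological generator $\tau\neq1$. As $\tau-1$ is surjective on the roots of unity of $l$-power order, we have $\tau(y)/y=\tau(\zeta)/\zeta$ for one of them. Thus $y/\zeta\in L^{\rm nr}$ and $\nu(z)=\nu(y)\in\nu(L^\times)$.

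Consequently, the central homogeneous elements of value $0$ form a profinite abelian group which maps onto $\Gamma_Z\cong\Z_l^d$. Let $\gamma\mapsto z_\gamma$ be a continuous homomorphic section. On $N$ it differs from the inclusion by a continuous character with values in $\oo_L^\times$, so it induces an automorphism of $\oo_L[[N]]$. It therefore identifies $\QQ^L\Gamma_Z$ with $\bigoplus_{\gamma\in\Gamma_Z/N}(\QQ^LN)z_\gamma$.

This is the whole centre of $A_1$. Indeed, the centre is graded by the abelian group $\Gamma_1/N$. Let $au_\gamma$ be central, with $0\neq a\in\QQ^EN$. It commutes with $E$, so $\gamma\in\Gamma_\eta$. It commutes with $u_{\gamma'}$ for $\gamma'\in\Gamma_\eta$, so $\gamma\in\Gamma_Z$. Taking $u_\gamma=z_\gamma$, we find that $a$ is fixed by $G(E/L)$.

Finally, $\dim_ZA_1=[E:L][\Gamma_1:\Gamma_Z]=e^2f^2[\Gamma_\eta:\Gamma_Z]$, which gives the degree of $D_1$.\hfill$\Box$

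We compute the Brauer class of $A_1$ by removing first the unramified and then the ramified part of $E/L$. Let $K/L$ be a finite abelian extension, and write $KZ=K\otimes_LZ$. Let $\Gamma_\eta\subseteq\Gamma'\subseteq\Gamma$. We say that a central simple $Z$-algebra $X\supseteq KZ$ has \emph{type} $(K,\Gamma')$ if it has a group of units, again called homogeneous, with the following properties:
\begin{itemize}
\item it is an extension of $\Gamma'$ by $K^\times$ in which $z_\gamma$ has degree $\gamma$;
\item $X=\bigoplus_{\gamma\in\Gamma'/\Gamma_Z}KZ\,u_\gamma$, with $u_\gamma$ homogeneous of degree $\gamma$;
\item conjugation identifies $\Gamma'/\Gamma_\eta$ with $G(K/L)$, and the commutator pairing on $\Gamma_\eta$ is $\omega$.
\end{itemize}
Thus $A_1$ has type $(E,\Gamma_1)$.

\begin{lemma}\label{shift}
Let $X$ have type $(K,\Gamma')$, and let $L_q/L$ be cyclic of degree $q$ with generator $\sigma$. Let $x\in X$ be homogeneous and act as $\sigma$ on $K_0=K\cap L_q$. Assume that $x^q=cz$ with $c\in K^\times$ and $z\in Z^\times$. Let $K'\subseteq KL_q$ be the fixed field of the automorphism given by $x$ on $K$ and by $\sigma$ on $L_q$, and let $\Gamma''\subseteq\Gamma'$ be the subgroup fixing $K_0$.

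If $c$ is a norm in $KL_q/K'$, then there is an algebra $X'$ of type $(K',\Gamma'')$ with
$$[X]=[X']+[(L_qZ/Z,\sigma,z)]\quad\mbox{in }\Br(Z).$$
If $c=1$, we may assume that $x^{[K_0:L]}$ is a homogeneous element of $X'$.
\end{lemma}

\textbf{Proof:} Let $C$ be the centraliser of $K_0$ in $X$. The algebra
$$Y=L_q\otimes_{K_0}C=\bigoplus_{\gamma\in\Gamma''/\Gamma_Z}KL_qZ\,u_\gamma$$
is central simple over $L_qZ$, of degree $\deg X/[K_0:L]$. It acts from the left on the free right $X$-module $V=L_q\otimes_{K_0}X$. Define $t_0\in\End_X(V)$ by $t_0(\lambda\otimes y)=\sigma(\lambda)\otimes xy$. Choose $a\in KL_q$ of norm $c^{-1}$, with $a=1$ if $c=1$, and put $t=at_0$. Then $t^q=z$, and conjugation by $t$ is a $\sigma$-semilinear automorphism of $Y$ of order $q$.

Let $X'$ be its ring of fixed points. By Galois descent, $X'$ is central simple over $Z$ and $Y=L_q\otimes_LX'$. Each line $KL_q\,u_\gamma$ is stable under $t$, so by Hilbert 90 its fixed points form a line over $K'$. These lines give $X'$ the type $(K',\Gamma'')$, because
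$$\Gamma''/\Gamma_\eta=G(KL_q/L_q)=G(K'/L).$$
If $a=1$, then $x^{[K_0:L]}\in C$ is fixed. Finally, $X'$ commutes with $L_q$ and $t$, so there is a homomorphism
$$X'\otimes_Z(L_qZ/Z,\sigma,z)\longrightarrow\End_X(V).$$
Both sides are central simple of degree $q\deg X/[K_0:L]$, so it is an isomorphism.\hfill$\Box$

We can now prove the main result. Step 3 of the proof encodes Brauer classes by alternating forms, a device known for tame algebras over henselian fields; see Brussel \cite{Br}.

\begin{theorem}\label{main}
Let $G/H\cong\Z_l^d$ with $H$ finite. Let $A$ be the simple component of $\QQ G$ belonging to $\eta$, and let $\chi$ be an irreducible character of $G$ with open kernel lying above $\eta$. Let $n_1\geq\dots\geq n_d$ be the invariant factors of $\Gamma_I/\Gamma_Z$, and put $n_i=1$ for $i>d$. Then:
\begin{enumerate}[(i)]
\item $\dim_ZA=\chi(1)^2$, and $A\cong D_{n\times n}$ with $n=vf\eta(1)/s_\eta$.
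\item $D$ has Schur index $s_D=s_\eta n_1n_3n_5\cdots$ and exponent $s_\eta n_1$.
\item $D\cong D_0\otimes_LD_1$ with $D_1\cong C_1\otimes_ZC_3\otimes_ZC_5\otimes_Z\cdots$, where $C_i$ is a cyclic skew field of degree $n_i$.
\item If $n_3=1$, then $D$ is cyclic. If $F/\Q_l$ is abelian, then every subfield of $D_1$ which is cyclic over $Z$ has degree at most $n_1$, and $D$ is cyclic only if $n_3=1$.
\end{enumerate}
\end{theorem}

\textbf{Proof:} An irreducible projective representation of a finite abelian group has degree equal to the square root of the index of the radical of its commutator pairing. By Clifford theory and (\ref{omega}), the multiplicity of $\eta$ in $\chi$ is therefore $[\Gamma_\eta:\Gamma_Z]^{1/2}$, and
$$\chi(1)=vef\,\eta(1)\,[\Gamma_\eta:\Gamma_Z]^{1/2}.$$
So (i) follows from Propositions \ref{size} and \ref{centre}. Below, $q$ is a sufficiently large power of $l$.

\emph{Step 1: the unramified part.} Let $L_q/L$ be unramified of degree $q$, so that $E\cap L_q=E_0$. Choose $x\in\MM$ with $\nu(x)=0$ which induces a generator of $G(E_0/L)$, and extend this to a generator $\sigma$ of $G(L_q/L)$. Then $x^q=cz_\gamma$ with $\gamma=q\deg x\in\Gamma_Z$ and a unit $c$.

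We apply Lemma \ref{shift} to $A_1$, and call the resulting fixed field $K$. The extension $EL_q=KL_q$ of $K$ is unramified, so $c$ is a norm. Likewise, the unit $z_\gamma$ of the complete local ring $\oo_L[[\Gamma_Z]]$ is a norm from its unramified extension $\oo_{L_q}[[\Gamma_Z]]$. So the cyclic algebra in the lemma splits, and $[D_1]=[A_1]=[X]$ for an algebra $X$ of type $(K,\Gamma_I)$. The field $K$ lies in $L^{\rm cyc}$ and is totally ramified of degree $e$ over $L$.

\emph{Step 2: the ramified part.} The maximal pro-$l$ quotient of $G(L^{\rm cyc}/L)$ is $\Z_l^2$, and its inertia group is a direct summand of rank one. Hence $K$ is contained in a totally ramified $\Z_l$-extension of $L$. Let $\psi:G(\Q_l^c/L)\to\Z_l$ be a surjection defining this extension. Let $L_q$ now be its layer of degree $q$, with the generator $\sigma$ corresponding to $1$.

For a character $\theta$ of the absolute Galois group of $Z$ with values in $\Q_l/\Z_l$, and for $w\in Z^\times$, let $(\theta,w)\in\Br(Z)$ be the usual cyclic class. It is bilinear, and it is represented by a cyclic algebra whose degree is the order of $\theta$.

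Choose a homogeneous $x\in X$ which acts as $\sigma$ on $K$, with $x=1$ if $e=1$. Then $x^q$ is central: it has the form $cz_\gamma$, and $c\in K$ is fixed by $x$. Lemma \ref{shift} gives
$$[D_1]=[X']+(\psi/q,\,x^q),$$
where $X'$ has type $(L,\Gamma_\eta)$ and contains $x^e$.

Choose a basis $\gamma_1,\dots,\gamma_d$ of $\Gamma_\eta$ in which $\omega$ has symplectic normal form. Thus $\omega(\gamma_{2i-1},\gamma_{2i})$ has order $a_i$, with $a_1\geq a_2\geq\cdots$, and all other pairs are orthogonal. Put $m_{2i-1}=m_{2i}=a_i$, and $m_d=1$ if $d$ is odd. The elements $m_j\gamma_j$ form a basis of $\Gamma_Z$. Let $y_j\in X'$ be homogeneous of degree $\gamma_j$, and put
$$w_j=y_j^{m_j}=c_j(1+T_j),\qquad c_j\in L^\times,\quad 1+T_j=z_{m_j\gamma_j}.$$
Then $X'$ is the tensor product of symbol algebras of degree $a_i$ with slots $w_{2i-1}$ and $w_{2i}$.

Write $e\deg x=\sum k_j\gamma_j$. After multiplying $x$ by some $z_\gamma$, we may assume $k_j\in\Z$. So $x^e=c\prod y_j^{k_j}$ with $c\in L^\times$. If $e>1$, some $k_j$ is prime to $l$, because $\deg x$ has order $e$ modulo $\Gamma_\eta$. Rescaling this $y_j$, we may assume that $c$ is an $e$-th power. For large $q$, we have $x^q=c^{q/e}\prod w_j^{qk_j/(em_j)}$. We conclude that
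\begin{equation}\label{class}
[D_1]=[X']+\sum_{j=1}^d\Bigl(\frac{k_j}{em_j}\psi,\,w_j\Bigr).
\end{equation}

\emph{Step 3: an alternating form of rank $d+1$.} Let $\mu$ be the number of roots of unity of $l$-power order in $L$, and fix a generator of their group. Kummer theory attaches to $w\in Z^\times$ a character $\kappa_w$ of order dividing $\mu$. The pairing $(\kappa_w,w')$ is alternating, since $l$ is odd.

Let $W$ be the free $\Z_l$-module with basis $t_0,\dots,t_d$, and let $W'$ be the span of $t_1,\dots,t_d$. Let $\BB$ be the group of those elements
$$\beta=\sum_{i<j}\beta_{ij}\,t_i\wedge t_j\in{\textstyle\bigwedge^2}W\otimes\Q_l/\Z_l$$
for which $\beta_{ij}=b_{ij}/\mu$ with $b_{ij}\in\Z/\mu$ whenever $i\geq1$. Define a homomorphism $\br:\BB\to\Br(Z)$ by
$$\br(\beta)=\sum_{j\geq1}(\beta_{0j}\psi,w_j)+\sum_{1\leq i<j}b_{ij}(\kappa_{w_i},w_j).$$
By (\ref{class}), we have $[D_1]=\br(\beta)$ for
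$$\beta=\sum_i\frac{\epsilon_i}{a_i}\,t_{2i-1}\wedge t_{2i}+\sum_j\frac{k_j}{em_j}\,t_0\wedge t_j$$
with certain $\epsilon_i\in\Z_l^\times$. Bring this element into symplectic normal form,
$$\beta=\sum_i\frac1{b_i}\,p_i\wedge r_i .$$
Here $b_1\geq b_2\geq\cdots$ are powers of $l$, and the $p_i,r_i$ are part of a basis of $W$.

We claim that every summand lies in $\BB$. The element $\mu\beta$ is a multiple of $t_0$ in the exterior algebra, so its normal form has at most one non-zero term. Therefore $b_2\mid\mu$. So the summands with $i\geq2$ lie in $\BB$, and then so does the first.

Next, let $b^{-1}p\wedge r$ be one of the summands. After a base change in the span of $p$ and $r$, we may assume $r\in W'$. Write $p=\lambda t_0+p'$ with $p'\in W'$. Since $(\mu/b)\,p'\wedge r=0$ and $r$ is primitive, we may change $p'$ by a multiple of $r$ so that $p''=(\mu/b)p'$ lies in $W'$. For $s=\sum s_jt_j\in W'$, write $w^s=\prod w_j^{s_j}$, where the exponents are approximated closely by integers. Bilinearity gives
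$$\br(b^{-1}p\wedge r)=\Bigl(\frac\lambda b\psi+\kappa_{w^{p''}},\;w^r\Bigr).$$
The character on the right is killed by $b$. Thus $[D_1]$ is a sum of classes of cyclic algebras whose degrees divide $b_1,b_2,\dots$ respectively.

\emph{Step 4: the degrees.} Let $J'$ be obtained from a finite abelian $l$-group $J$ by dividing out a cyclic subgroup, or by passing to a subgroup with cyclic quotient. For each $k$, the rank of $l^kJ$ exceeds that of $l^kJ'$ by $0$ or $1$. Hence the invariant factors interlace:
$$n_1(J)\geq n_1(J')\geq n_2(J)\geq n_2(J')\geq\cdots.$$

Take for $J$ the image of the contraction $W^*\to W\otimes\Q_l/\Z_l$ with $\beta$, so that $J\cong\bigoplus(\Z/b_i)^2$. Identify $W'$ with $\Gamma_Z$ by $t_j\mapsto m_j\gamma_j$. The projection of $J$ to $W'\otimes\Q_l/\Z_l$ has cyclic kernel. Its image is generated by the classes of the $\gamma_j$ and of $\sum k_j\gamma_j/e=\deg x$, so it equals $\Gamma_I/\Gamma_Z$. Interlacing gives $b_i=n_{2i-1}$.

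Applied to the subgroup $\Gamma_\eta/\Gamma_Z\cong\bigoplus(\Z/a_i)^2$ of $\Gamma_I/\Gamma_Z$, interlacing gives $a_i=n_{2i}$. By Proposition \ref{centre},
$$\deg D_1=e\prod a_i=\frac{[\Gamma_I:\Gamma_Z]}{\prod a_i}=\prod n_{2i-1}=\prod b_i .$$
As $D_1$ is a skew field, the cyclic algebras of Step 3 must have degrees exactly $b_i$, and their tensor product is $D_1$. This proves (iii) and the formula for $s_D$.

\emph{Step 5: the exponent.} We show that $\br$ is injective. The $w_j$ are units of the regular domain $\oo_L[[T_1,\dots,T_d]][1/l]$. So all our classes come from its Brauer group, which injects into $\Br(Z)$ by \cite[Theorem 7.2]{AG}. If $\br(\beta')=0$ for some $\beta'\in\BB$, we may therefore specialise the $1+T_j$ to arbitrary principal units $u_j$ of $L$. We obtain
$$\sum_j(\beta'_{0j}\psi,c_ju_j)+\sum_{1\leq i<j}b'_{ij}(\kappa_{c_iu_i},c_ju_j)=0\quad\mbox{in }\Br(L).$$
Taking differences in the two variables $u_i$ and $u_j$ gives $b'_{ij}(\kappa_{u_i},u_j)=0$.

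If $\mu>1$, the Hilbert symbol is non-degenerate on $L^\times/L^{\times l}$, which has dimension $[L:\Q_l]+2\geq4$. The principal units span a hyperplane, and this cannot be totally isotropic. So some $(\kappa_{u_i},u_j)$ has order $\mu$, and $b'_{ij}=0$. For $\mu=1$ there is nothing to prove here.

It follows that $(\beta'_{0j}\psi,u_j)=0$ for all principal units $u_j$. By local class field theory, $\beta'_{0j}\psi$ is unramified. As $\psi$ is totally ramified, $\beta'_{0j}=0$.

So the exponent of $D_1$ is the order $b_1=n_1$ of $\beta$. The same specialisation shows that $\Br(L)$ injects into $\Br(Z)$, so $D_0\otimes_LZ$ has exponent $s_\eta$. This completes (ii).

\emph{Step 6: cyclicity.} If $n_3=1$, then $D=D_0\otimes_LC_1$ is a product of cyclic algebras of coprime degrees, hence cyclic. Conversely, if $D$ is cyclic, then so is its $l$-primary part $D_1$. So it remains to bound the cyclic subfields of $D_1$ when $F/\Q_l$ is abelian.

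The group $\Gamma_I$ consists of the elements which move $\eta$ in the same way as some element of the wild inertia group of $F$. Hence a tamely ramified extension of $F$ does not change the $n_i$, and by (ii) the algebra $D_1$ remains a skew field. Now $E$ lies in a cyclotomic field. We adjoin to $F$ the $l$-th roots of unity and enough roots of unity of order prime to $l$. After this, $F$, $L$ and $E$ are layers of the $l$-power cyclotomic tower over one unramified field. So $f=1$, $\mu\geq l$ and $E=L(\xi)$, where $\xi$ has order $e\mu$, and we can take $\pi=\xi-1$.

We now have $D_1=A_1$, and $R/\pi R=\overline E[[\Gamma_I]]$ is a domain. So the $\pi$-adic filtration of $R$ extends $\nu$ to a valuation of $D_1$. Consider the normal subgroup
$$U=\{a\in D_1^\times:\nu(a-1)\geq1/n_1\}.$$
We claim that $U$ contains all commutators. It contains the $n_1$-th roots of unity of $E$, and so the values of $\omega$. Let $x\in\MM$ induce a generator $\sigma$ of $G(E/L)$. If $e>1$, then
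$$\nu\Bigl(\frac{\sigma\pi}\pi-1\Bigr)=\frac l{(l-1)e}\Bigl(1-\frac1\mu\Bigr)\geq\frac1e\geq\frac1{n_1}.$$
As $\oo_E=\oo_L[\pi]$, it follows that $\sigma(a)/a\in U$ for all $a\in E^\times$.

Let $u\in\MM$ have degree in $\Gamma_\eta$. The norm of $[x,u]\in E^\times$ to $L$ is $[x^e,u]$, a value of $\omega$ of order dividing $n_1/e$. Since $\xi$ has norm $\xi^e$, this is also the norm of an $n_1$-th root of unity $\xi'\in E$. By Hilbert 90, $[x,u]=\xi'\sigma(a)/a\in U$. Thus $[\MM,\MM]\subseteq U$.

Every $a\in D_1^\times$ is a finite sum of central multiples of homogeneous elements, each of value at least $\nu(a)$. Therefore $\nu(aa'-a'a)\geq\nu(a)+\nu(a')+1/n_1$ for all $a,a'\in D_1^\times$, which is the claim.

Suppose that $M\subseteq D_1$ is cyclic of degree $ln_1$ over $Z$, with generator $\tau$. By Skolem--Noether, $\tau$ is induced by conjugation. So
$$\nu((\tau-1)a)\geq\nu(a)+1/n_1\quad\mbox{for all }a\in M.$$
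Let $\Phi$ be the cyclotomic polynomial of order $ln_1$. Choose $a\neq0$ in $(\tau^{n_1}-1)M$, so that $\Phi(\tau)a=0$. We have
$$\Phi(1+T)\in l+lT\,\Z[T]+T^{(l-1)n_1}.$$
It follows that $\nu(la)\geq\nu(a)+\min(1+1/n_1,\;l-1)>\nu(a)+1$, a contradiction.\hfill$\Box$

For $d=1$ the pairing $\omega$ is trivial and $n_1=e$. If moreover $G$ is pro-$l$ and $F=\Q_l$, then $s_\eta=f=1$, and we recover the index and the cyclicity in \cite[Theorem 1]{La}.

\begin{corollary}\label{cor}
Let $G/H\cong\Z_l^d$ with $d\geq1$.
\begin{enumerate}[(i)]
\item $D$ is a tensor product of $\lceil d/2\rceil$ cyclic algebras, and $s_D$ divides the $\lceil d/2\rceil$-th power of the exponent. For $d\leq2$, the skew field $D$ is cyclic.
\item If the finite extension $F'/E$ splits $D_\eta$, then $F'\otimes_LA$ has Schur index $n_2n_4n_6\cdots$. So $A$ is split by an extension of the constants if and only if $\omega=1$.
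\end{enumerate}
\end{corollary}

\textbf{Proof:} For (i), combine $D_0$ with $C_1$. For (ii), apply the theorem over $F'$, where $s_\eta=1$ and $\Gamma_I=\Gamma_\eta$. The index is then $\prod a_i=\prod n_{2i}$.\hfill$\Box$

We close the section with two examples over $F=\Q_l$.

First, let $l=3$ and $G=\langle h\rangle\rtimes\Z_3$, where $h$ has order $7$ and a generator $g$ of $\Z_3$ sends $h$ to $h^2$. For faithful $\eta$, the field $E=\Q_3(\zeta_7)$ is unramified of degree $3$ over $L=\Q_3(\sqrt{-7})$. So $A\cong Z_{3\times3}$. One can see this directly: $A$ is the cyclic algebra $(EZ/Z,\sigma,g^3)$, and the unit $g^3=1+T$ is a norm from $\oo_E[[T]]$. The formula of \cite[Theorem 1.1]{Fo2} would give Schur index $3$.

Second, let $H$ be extraspecial of order $l^{2r+1}$ and exponent $l$. Let $\Z_l^{2r}$ act on $H$ through a surjection onto the abelian group of inner automorphisms, and put $G=H\rtimes\Z_l^{2r}$. Let $\eta$ have degree $l^r$. It is $G$-invariant, but it does not extend to $G$, because the matrices $P_g$ with $g\in\Z_l^{2r}$ do not commute. Its multiplicity in $\chi$ is $l^r$, and not $1$ as stated in \cite[\S2.2.2]{Fo3}. By (\ref{omega}), we have $\Gamma_I=\Gamma$ and $\Gamma_Z=l\Gamma$.

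The same two equalities hold in dimension $2r+1$ for the product of $G$ with $\Z/l^2\rtimes\Z_l$, where a generator acts by $1+l$, if we multiply $\eta$ by a faithful character of $\Z/l^2$. So for every $d\geq1$ there is a pro-$l$ group for which $D$ has exponent $l$ and index $l^{\lceil d/2\rceil}$. By Theorem \ref{main}(iv), every cyclic tensor factor of this $D$ has degree at most $l$. Both bounds in Corollary \ref{cor}(i) are therefore sharp, and $D$ is not cyclic for $d\geq3$.

\section{Arbitrary compact Lie groups}

\subsection{Centres and cohomological dimension}

Let $G$ be arbitrary, of dimension $d$, with Lie algebra $\g$. Let $d_0$ be the dimension of the centre of $\g$. The centraliser $\Delta$ of $N$ in $G$ is the kernel of the adjoint representation, and it contains $H$. Its subgroup $Z(N)$ is open and central, so $[\Delta,\Delta]$ is finite by Schur's theorem. Hence the torsion elements of $\Delta$ form a finite normal subgroup of $G$, which must be $H$. So $\Delta/H\cong\Z_l^{d_0}$, and Section 2 applies to $\Delta$.

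\begin{proposition}\label{centraliser}
The centraliser of $\Lambda N$ in $\QQ G$ is $\QQ\Delta$. In particular, $Z(\QQ G)=Z(\QQ\Delta)^G$.
\end{proposition}

\textbf{Proof:} We may assume $F=\Q_l$. Let $z\in\QQ G$ commute with $\Lambda N$. In this proof, $U$ runs through the open normal uniform subgroups of $G$ contained in $N$. Write $z=\sum_{gU}z_{gU}$ with $z_{gU}\in(\QQ U)g$. These decompositions refine each other as $U$ shrinks. The set
$$I=\{a\in\Lambda N:az\in\Lambda G\}$$
is a two-sided ideal of $\Lambda N$. Taking common denominators shows $I\cap\Lambda U\neq0$ for every $U$. Let $N\times N$ act on $G$ by left and right translation. The map $I\to\Lambda G$, $a\mapsto az$, is equivariant. It is continuous because $I$ is a finitely generated left ideal.

Let $g\notin\Delta$. We first show that $z_{gU}=0$ for small $U$. The stabiliser of $g$ in $N\times N$ has Lie algebra $\mathfrak s_g=\{(\Ad(g)X,X):X\in\g\}$, and $\mathfrak s_g\neq\mathfrak s_1$. Choose a basis $X_1,\dots,X_{2d}$ of $\g\oplus\g$ such that $X_1\in\mathfrak s_1$ and $X_{d+1},\dots,X_{2d}$ span $\mathfrak s_g$. Multiply it by a high power of $l$. Then the $x_i=\exp X_i$ form an ordered basis of an open uniform subgroup $P$ of $N\times N$ with $[P,P]\subseteq P^{l^2}$.

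The elements of $\Lambda P$ are power series in the ordered monomials in the $x_i-1$. The graded ring for the maximal ideal $\m$ is the commutative polynomial ring over $\F_l$ in the symbols of $l$ and the $x_i-1$; see \cite[Chapter 7]{DDMS} and \cite[\S3]{Ve1}. The filtration is complete, hence Zariskian, so the Artin--Rees lemma holds \cite[Chapter II]{LO}.

The orbits of $1$ and $g$ under $P$ give cyclic direct summands $M_1$ and $M_g$ of the $\Lambda P$-module $\Lambda G$. The element $x_1-1$ kills the generator of $M_1$. As the graded ring is commutative, this implies
$$(x_1-1)\,\m^kM_1\subseteq\m^{k+2}M_1\quad\mbox{for all }k.$$
On the other hand, $M_g=\Lambda P/\sum_{i>d}\Lambda P(x_i-1)$. Its graded module is the polynomial ring in the symbols of $l,x_1-1,\dots,x_d-1$. So $x_1-1$ raises the $\m$-adic order of every non-zero element of $M_g$ by exactly one.

Let $\varphi:I\cap M_1\to M_g$ be multiplication by $z$ followed by the projection. By Artin--Rees, there is a constant $c$ with
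$$(x_1-1)^k\varphi(a)\in\varphi(I\cap\m^{2k}M_1)\subseteq\m^{2k-c}M_g$$
for all $a$ and all large $k$. This forces $\varphi=0$. If $U\times U\subseteq P$, we apply this to a non-zero $a\in I\cap\Lambda U$ and get $az_{gU}=0$. Thus $z_{gU}=0$.

By compactness, $z_{gU}=0$ for every coset $gU$ which does not meet $\Delta$. In other words, $z\in\QQ(U\Delta)$ for all $U$.

We finish with a control argument in the spirit of \cite{Ar2}. Put $I_U=I\cap\Lambda(UZ(N))$. Write $a\in I$ as $\sum ta_t$, where $t$ runs through representatives of $N/UZ(N)$ and $a_t\in\Lambda(UZ(N))$. The cosets $tU\Delta$ are distinct, and $a_tz\in\QQ(U\Delta)$. So $az\in\Lambda G$ implies $a_t\in I_U$ for every $t$. Hence $I_U$ generates the left ideal $I$.

Let $\n$ be the maximal ideal of $\Lambda N$. By Nakayama's lemma, the compact sets $I_U\setminus\n I$ are not empty. They decrease with $U$, so they have a common element $a$. Then $0\neq a\in\Lambda Z(N)$, and $az$ lies in $\Lambda G\cap\QQ(U\Delta)=\Lambda(U\Delta)$ for all $U$. So $az\in\Lambda\Delta$ and $z\in\QQ\Delta$. The reverse inclusion is clear.\hfill$\Box$

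We keep the notation from the beginning of Section 2, and let $f_l$ be the $l$-part of $f$. For a finite subgroup $U\supseteq H$ of $G$, let $n(U)$ be the least common denominator of the numbers $\dim_FV/\dim_FF[U]\varepsilon$, where $V$ runs through the simple $F[U]\varepsilon$-modules.

\begin{theorem}\label{general}
Let $G$ be a compact $l$-adic Lie group.
\begin{enumerate}[(i)]
\item The algebras $A=\QQ G\varepsilon$ are the simple components of $\QQ G$. So these correspond to the orbits of $G\times G(\Q_l^c/F)$ on the irreducible characters of $H$.
\item Let $A_\Delta$ be the component of $\QQ\Delta$ belonging to $\eta$, whose centre is given by Proposition \ref{centre}. Then $Z(A)$ is isomorphic to the subfield of $Z(A_\Delta)$ fixed by the stabiliser of $A_\Delta$ in the finite group $G/N\Delta$. Moreover,
$$\cd(Z(A))=d_0+2.$$
\item Assume that $G/H$ has no element of order $l$; this holds if $\dim G<l-1$. Then $A\cong D_{n\times n}$, where $n$ is the least common multiple of $vf_ln_\eta$ and the numbers $n(U)$.
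\end{enumerate}
\end{theorem}

\textbf{Proof:} By Proposition \ref{size}, assertion (i) holds for $\Delta$. The finite group $G/N\Delta$ acts on the product of fields $Z(\QQ\Delta)$. Taking invariants, we get (i) and the description of $Z(A)$ from Proposition \ref{centraliser}.

The field $Z(A_\Delta)$ is the field of fractions of a complete regular local ring of dimension $d_0+1$ with finite residue field. Its cohomological $l$-dimension is $d_0+2$ by Gabber and Orgogozo \cite[Th\'eor\`eme 1.2]{GO}. At any other prime, the field of fractions of the strict henselisation has cohomological dimension $d_0+1$, by a theorem of Gabber \cite[Expos\'e XVIII-B]{ILO}. This gives the bound $d_0+2$ there as well. Finally, $Z(A)\supseteq\Q_l$ is not formally real, so its absolute Galois group is torsion-free. By Serre \cite{Se}, it has the same cohomological dimension as its open subgroups. This proves (ii).

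We turn to (iii). As $\Delta/H$ is torsion-free, an element of order $l$ in $G/H$ acts non-trivially on $\g$, which requires $d\geq l-1$.

For an open subgroup $G'\supseteq NH$, let $n(G')$ be the least common denominator of the ratios $\dim_{\QQ N}M/\dim_{\QQ N}\QQ G'\varepsilon$, where $M$ is a finitely generated $\QQ G'\varepsilon$-module. Then $n(G)=n$. Induction to $G$ preserves the ratio, and restriction from $G$ multiplies it by $[G:G']$. Therefore
$$n(G')\mid n\quad\mbox{and}\quad n\mid[G:G']\,n(G').$$
So $n$ is the least common multiple of the $n(G_p)$, where $p$ runs through the primes and $G_p/NH$ is a Sylow $p$-subgroup of $G/NH$.

Let $U\supseteq H$ be finite. We claim that $n(NU)=n(U)$. The module induced from $V$ has dimension $\dim_FV$ over $\QQ N$. Conversely, let $M$ be a finitely generated $\QQ(NU)\varepsilon$-module, and let $M_0$ be a finitely generated $\Lambda(NU)$-submodule spanning it. Then
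$$\sum_i(-1)^i\,F\otimes\operatorname{Tor}_i^{\Lambda N}(\oo_F,M_0)$$
is a virtual $F[U]\varepsilon$-module. It has dimension $\dim_{\QQ N}M$, because $M_0$ has a finite free resolution over $\Lambda N$. This proves the claim. For $p\neq l$, the group $G_p$ has the form $NU$, by the Schur--Zassenhaus theorem applied to $G_p/H$.

It remains to compute $n(G_l)$. The group $G_l/H$ is torsion-free. By Proposition \ref{size}, an orbit of length $v'$ of $G_l$ on the conjugates of $B$ gives a component of matrix size $v'f'n_\eta$, where $f'$ is the corresponding residue degree. This component makes up the fraction $v'/v$ of $\QQ G_l\varepsilon$. So its simple module has ratio $1/(vf'n_\eta)$. Now $f'$ divides $f_l$, with equality for some orbit by Sylow's theorem. Hence $n(G_l)=vf_ln_\eta$.\hfill$\Box$

\subsection{A noncrossed product}

The skew fields of Theorem \ref{main} have maximal subfields which are abelian over the centre. This fails as soon as we allow all virtually abelian groups. The proof is Amitsur's comparison of two iterated Laurent series algebras \cite{Am}, in the fixed point form used by Reichstein and Youssin \cite{RY}.

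\begin{proposition}
Let $F=\Q_l$. There is a virtually abelian pro-$l$ Lie group $G$ for which one of the skew fields of $\QQ G$ has Schur index $l^3$ and no maximal subfield which is Galois over the centre.
\end{proposition}

\textbf{Proof:} Put $q=l^3$. Let $S$ be a Sylow $l$-subgroup of the group of monomial $q\times q$-matrices whose non-zero entries are $q$-th roots of unity. Let $H$ be its group of scalar matrices, put $S_0=S/H$, and define
$$G=N\rtimes S,\qquad N=\Z_l[S_0].$$
Let $\eta$ be the tautological character of $H$, so that $L=\Q_l(\zeta_q)$. Then $A$ is a crossed product of $S_0$ over the field $K=\QQ^LN=\Qu(\oo_L[[T_s:s\in S_0]])$, on which $S_0$ permutes the variables. Its centre is $Z=K^{S_0}$. The $A$-module $K^q$ has endomorphism algebra $A'=(K_{q\times q})^{S_0}$. This has degree $q$ and is Brauer equivalent to $A^{\rm op}$.

Let $X$ be an abelian group of order $q$. Translations and multiplications by characters act on the functions on $X$. Together with $H$ they generate a monomial $l$-group, which we may conjugate into $S$. Its image $S_X$ in $S_0$ is isomorphic to $X\times X$. The eigenspaces of $S_X$ on the constant $q\times q$-matrices are the lines spanned by the elements of this monomial group. In particular, every eigenvector is invertible.

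Choose linear combinations $t_1,\dots,t_k$ of the $T_s$ which diagonalise the action of $S_X$. Then $K$ embeds $S_X$-equivariantly into $\tilde K=\Q_l^c((t_1))\cdots((t_k))$. With $\tilde Z=\tilde K^{S_X}$, we have
$$A'\otimes_Z\tilde Z=(\tilde K_{q\times q})^{S_X}.$$
The leading coefficient of a non-zero element of this algebra is an eigenvector of $S_X$, hence invertible. So the algebra is a skew field, valued by the leading exponent. Its value group modulo that of $\tilde Z$ is dual to $S_X$. In particular, $A'$ is a skew field and $D\cong(A')^{\rm op}$.

Suppose that $A'$ has a maximal subfield $M$ which is Galois over $Z$, with group $Y$. Then $M\otimes_Z\tilde Z$ is a field with the same Galois group over $\tilde Z$. The field $\tilde Z$ is henselian, and its residue field is algebraically closed of characteristic $0$. So $Y$ is dual to the relative value group of this extension, and therefore embeds into $X\times X$. Taking $X=\Z/l^3$ and $X=(\Z/l)^3$, we find that $Y$ is abelian of rank at most $2$ and of exponent $l$. This contradicts $|Y|=l^3$.\hfill$\Box$

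\end{document}
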